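\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ld}{\Lambda_{\delta}}
\newcommand{\lz}{\Lambda_{0}}
\newcommand{\dzp}{\delta\to 0^{+}}
\newcommand{\pca}{\mathcal{PC\kern-1pt A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the absence of a gap for a non-local approximation of the total variation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local functionals of H.~Brezis and H.-M.~Nguyen converge to a multiple of the total variation, both pointwise on smooth functions and in the sense of Gamma-convergence, but the two constants may differ. C.~Antonucci, M.~Gobbino and N.~Picenni proved that the constants agree for piecewise affine dyadic interaction laws, and that their ratio can be arbitrarily close to one for piecewise constant laws.

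We give a short proof of both theorems, which works directly in every dimension and uses no rearrangement, discretization or slicing.

The point is that the basic law is the difference $(t-1)_{+}-(t-2)_{+}$. By the triangle inequality, the first term at distances less than $r$ pays for the second term at distances less than $2r$. What is left over gives the sharp constant.

\bigskip
\noindent{\bf Mathematics Subject Classification:} 26B30, 46E35, 49J45.
\end{abstract}

\section{Introduction}

This note concerns the functionals
\begin{equation}
\ld(\varphi,u):=\iint_{\re^{d}\times\re^{d}}\varphi\left(\frac{|u(y)-u(x)|}{\delta}\right)\frac{\delta}{|y-x|^{d+1}}\,dx\,dy,
\label{defn:ld}
\end{equation}
studied by H.~Brezis and H.-M.~Nguyen in~\cite{BN}. Here $d\geq1$, $\delta>0$, and $u:\re^{d}\to\re$ is measurable. The function $\varphi$, called the interaction law, is taken from the following class.

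\begin{defn}[Admissible interaction laws]
A function $\varphi:[0,+\infty)\to[0,+\infty)$ belongs to $\mathcal{A}$ if it is bounded, nondecreasing, lower semicontinuous and not identically zero, has at most finitely many discontinuities, and satisfies $\varphi(t)\leq at^{2}$ on $[0,1]$ for some constant $a$.
\end{defn}

For $u\in L^{1}(\re^{d})$ we write $\lz(u)$ for the total variation of $u$, which is $+\infty$ when $u\notin BV(\re^{d})$. Given any unit vector $e\in\re^{d}$, we also set
\[
G_{d}:=\int_{\mathbb{S}^{d-1}}|\langle e,\sigma\rangle|\,d\sigma,
\qquad\qquad
N(\varphi):=\int_{0}^{+\infty}\frac{\varphi(t)}{t^{2}}\,dt.
\]

\paragraph{\textmd{\textit{Previous literature}}}

The behavior of (\ref{defn:ld}) as $\dzp$ is described in~\cite{BN}. We state the result without the normalization of $\varphi$ adopted there.

\begin{thmbibl}[Pointwise limit and Gamma-limit]\label{thm:BN}
Let $\varphi\in\mathcal{A}$. Then
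\begin{equation}
\lim_{\dzp}\ld(\varphi,u)=G_{d}\,N(\varphi)\,\lz(u)
\qquad\forall u\in C^{1}_{c}(\re^{d}),
\label{BN:pointwise}
\end{equation}
and there is a constant $K_{d}(\varphi)\in(0,1]$ such that, in the metric of $L^{1}(\re^{d})$,
\begin{equation}
\Gamma\mbox{--}\lim_{\dzp}\ld(\varphi,u)=G_{d}\,N(\varphi)\,K_{d}(\varphi)\,\lz(u)
\qquad\forall u\in L^{1}(\re^{d}).
\label{BN:gamma}
\end{equation}
\end{thmbibl}

The constant $K_{d}(\varphi)$ is known as the shape factor of $\varphi$. The model examples are the step laws
\[
\varphi_{k}:=\mathbf{1}_{(k,+\infty)},\qquad k=1,2,\ldots
\]
Nguyen~\cite{N} found that $K_{d}(\varphi_{1})\leq\log2$, so there can be a gap between the two limits. Equality was proved by C.~Antonucci, M.~Gobbino, M.~Migliorini and N.~Picenni~\cite{AGMP}.

Brezis and Nguyen asked whether the gap is always present, and whether the shape factor is determined by $N(\varphi)$ and the values of $\varphi$ near the origin \cite[Open Problems~2 and~4]{BN}. Antonucci, Gobbino and Picenni~\cite{AGP} answered both questions in the negative by means of the two theorems below.

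\paragraph{\textmd{\textit{The results}}}

The statements involve two subclasses of $\mathcal{A}$.

\begin{defn}[Special interaction laws]
The class $\mathcal{A}_{0}$ consists of the laws in $\mathcal{A}$ that are zero on $[0,1]$. The class $\pca_{2}$ consists of the nonzero laws
\begin{equation}
\varphi=\sum_{j=1}^{m}a_{j}\sum_{k=2^{j-1}}^{2^{j}-1}\varphi_{k},
\qquad m\geq1,\quad a_{1},\ldots,a_{m}\geq0.
\label{defn:pca2}
\end{equation}
\end{defn}

Our purpose is to give a new proof of \cite[Theorems~1.3 and~1.4]{AGP}, which read as follows.

\begin{thm}[Piecewise constant laws]\label{thm:constant}
For every $d\geq1$,
\[
\sup\{K_{d}(\varphi):\varphi\in\pca_{2}\}=1.
\]
\end{thm}

\begin{thm}[Piecewise affine dyadic laws]\label{thm:affine}
Let $d\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item We have $\max\{K_{d}(\varphi):\varphi\in\mathcal{A}_{0}\}=1$.

\item Let $f:\z\to[0,+\infty)$ be bounded, nondecreasing and not identically zero, with
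\begin{equation}
\limsup_{n\to+\infty}4^{n}f(-n)<+\infty.
\label{hp:f}
\end{equation}
Define $\zeta$ on $[0,+\infty)$ by $\zeta(0)=0$, $\zeta(2^{z})=f(z)$ for $z\in\z$, and affine interpolation on each interval $[2^{z},2^{z+1}]$. Then $\zeta\in\mathcal{A}$ and $K_{d}(\zeta)=1$.
\end{enumerate}
\end{thm}

In proving these theorems we use Theorem~\ref{thm:BN} only for the definition of $K_{d}$ and for the bound $K_{d}\leq1$. All estimates from below are proved here.

\paragraph{\textmd{\textit{Overview of the technique}}}

The proof in~\cite{AGP}, which is the only earlier one we know, starts from piecewise constant laws. Slicing and localization reduce the problem to an interval. Vertical segmentation and a combinatorial rearrangement theorem reduce it further to monotone step functions, whose energy is estimated by a telescopic sum in the lengths of the steps. Piecewise affine laws are reached last, by approximation.

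We go in the opposite direction, and start from the \emph{ramps}
\begin{equation}
\theta_{s}(t):=(t-s)_{+}-(t-2s)_{+}\quad(s>0),
\qquad\qquad\theta:=\theta_{1}.
\label{defn:theta}
\end{equation}
The energy $\ld(\theta,u)$ is the difference between two convex energies, with thresholds $\delta$ and $2\delta$. One application of the triangle inequality compares them. Piecewise affine dyadic laws are sums of ramps, and laws in $\pca_{2}$ lie above sums of ramps, so both theorems follow.

The closest argument known to us is due to F.~Dai, D.~Yang, W.~Yuan and Y.~Zhao~\cite{DYYZ}, who build on work of R.~L.~Frank (which we know through their account). For a family of functionals that includes $\ld(\varphi_{1},\cdot)$, they estimate truncated differences such as $(|u(y)-u(x)|-\delta)_{+}$ by a dyadic iteration, and deduce a Gamma-liminf inequality with an unspecified positive constant. The midpoint inequality for truncated differences appears in~\cite[Section~2]{DYYZ}. So does the use of boundedness and finite energy to control small scales, which they credit to Frank. A midpoint comparison of truncated energies with different thresholds occurs also in the work of J.~Van~Schaftingen~\cite{VS}, and other dyadic lower bounds are given in~\cite{GP,P}.

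What we add is the observation that the exact cost of doubling the threshold is the law $\theta$ itself. Keeping this cost, rather than bounding it by a step function, gives the sharp result. Moreover, integrating over a ball of increments replaces the iteration by a single change of variables.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:cost} contains the lower bound for ramps. Theorems~\ref{thm:constant} and~\ref{thm:affine} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:remarks} records two by-products, which are not needed for the main results.

\section{Asymptotic cost of ramps}\label{sec:cost}

We write $\Delta_{h}u(x):=u(x+h)-u(x)$. Since $\theta_{s}(t)=s\,\theta(t/s)$, for all positive $s$ and $\delta$ we have
\begin{equation}
\ld(\theta_{s},u)=\Lambda_{s\delta}(\theta,u),
\qquad
N(\theta_{s})=N(\theta)=\int_{1}^{2}\frac{t-1}{t^{2}}\,dt+\frac12=\log2.
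\label{eq:scaling}
\end{equation}

The following inequality is the core of the proof.

\begin{lemma}[Doubling]\label{lemma:doubling}
Let $u:\re^{d}\to\re$ be measurable, and let $\delta$ and $r$ be positive. Then
\begin{equation}
\ld(\theta,u)\geq\int_{r<|h|<2r}\frac{dh}{|h|^{d+1}}\int_{\re^{d}}\bigl(|\Delta_{h}u(x)|-\delta\bigr)_{+}\,dx.
\label{th:doubling}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\ld(\theta,u)<+\infty$. We may also assume that $|u|\leq M$ for some $M$. Indeed, truncating $u$ at the levels $\pm M$ does not increase the left-hand side, and Fatou's lemma applies to the right-hand side as $M\to+\infty$.

Let us set
\[
E_{s}(h):=\int_{\re^{d}}\bigl(|\Delta_{h}u(x)|-s\bigr)_{+}\,dx.
\]
For $0\leq t\leq2M$ we have $(t-\delta)_{+}\leq\max\{1,2M/\delta\}\cdot\delta\,\theta(t/\delta)$. Since the energy is finite, $E_{\delta}(h)|h|^{-d-1}$ is integrable on $\re^{d}$, and so is the smaller function $E_{2\delta}(h)|h|^{-d-1}$. This justifies the subtractions below.

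From $\Delta_{2h}u(x)=\Delta_{h}u(x)+\Delta_{h}u(x+h)$ we get
\[
\bigl(|\Delta_{2h}u(x)|-2\delta\bigr)_{+}\leq\bigl(|\Delta_{h}u(x)|-\delta\bigr)_{+}+\bigl(|\Delta_{h}u(x+h)|-\delta\bigr)_{+},
\]
and therefore
\begin{equation}
E_{2\delta}(2h)\leq2E_{\delta}(h).
\label{ineq:triangle}
\end{equation}

Now we discard from $\ld(\theta,u)$ the pairs of points at distance at least $2r$. Using (\ref{defn:theta}), the change of variables $h\mapsto2h$, and (\ref{ineq:triangle}), we obtain
\begin{align*}
\ld(\theta,u)
&\geq\int_{|h|<2r}\frac{E_{\delta}(h)}{|h|^{d+1}}\,dh-\int_{|h|<2r}\frac{E_{2\delta}(h)}{|h|^{d+1}}\,dh\\[0.5ex]
&=\int_{|h|<2r}\frac{E_{\delta}(h)}{|h|^{d+1}}\,dh-\int_{|h|<r}\frac{E_{2\delta}(2h)}{2\,|h|^{d+1}}\,dh
\;\geq\;\int_{r<|h|<2r}\frac{E_{\delta}(h)}{|h|^{d+1}}\,dh.\qedhere
\end{align*}
\end{proof}

It remains to let first $\delta$ and then $r$ tend to zero. The mollification used in the second limit is a standard device (see~\cite{B}).

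\begin{prop}[Liminf inequality for the ramp]\label{prop:liminf}
Let $\delta_{n}\to0^{+}$, and let $u_{n}\to u$ in $L^{1}(\re^{d})$. Then
\[
\liminf_{n\to+\infty}\Lambda_{\delta_{n}}(\theta,u_{n})\geq G_{d}\cdot\log2\cdot\lz(u).
\]
\end{prop}

\begin{proof}
Let $L$ denote the left-hand side. Passing to a subsequence, we may assume that $L$ is a limit and that $u_{n}\to u$ almost everywhere. Lemma~\ref{lemma:doubling} and Fatou's lemma give
\[
L\geq\int_{r<|h|<2r}\frac{\|\Delta_{h}u\|_{L^{1}}}{|h|^{d+1}}\,dh
\qquad\forall r>0.
\]
Let $v:=u*\rho_{\varepsilon}$, where $\rho_{\varepsilon}$ is a standard mollifier. Then $\|\Delta_{h}v\|_{L^{1}}\leq\|\Delta_{h}u\|_{L^{1}}$, so the substitution $h=r\xi$ yields
\[
L\geq\int_{1<|\xi|<2}\frac{d\xi}{|\xi|^{d+1}}\int_{\re^{d}}\frac{|v(x+r\xi)-v(x)|}{r}\,dx.
\]
We let $r\to0^{+}$. By Fatou's lemma and polar coordinates,
\[
L\geq\int_{\re^{d}}dx\int_{1<|\xi|<2}\frac{|\langle\nabla v(x),\xi\rangle|}{|\xi|^{d+1}}\,d\xi
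=G_{d}\cdot\log2\cdot\lz(u*\rho_{\varepsilon}).
\]
The conclusion follows as $\varepsilon\to0^{+}$, because $\lz$ is lower semicontinuous in $L^{1}(\re^{d})$.
\end{proof}

\begin{cor}[Laws above a sum of ramps]\label{cor:sum}
Let $\varphi\in\mathcal{A}$, and assume that $\varphi\geq\sum_{z\in\z}c_{z}\theta_{2^{z}}$ for some coefficients $c_{z}\geq0$. Then
\[
N(\varphi)\,K_{d}(\varphi)\geq\log2\cdot\sum_{z\in\z}c_{z}.
\]
\end{cor}

\begin{proof}
Fix $u\in L^{1}(\re^{d})$ with $0<\lz(u)<+\infty$. Whenever $\delta_{n}\to0^{+}$ and $u_{n}\to u$ in $L^{1}(\re^{d})$, from (\ref{eq:scaling}), Fatou's lemma for series, and Proposition~\ref{prop:liminf} we obtain
\[
\liminf_{n\to+\infty}\Lambda_{\delta_{n}}(\varphi,u_{n})
\geq\sum_{z\in\z}c_{z}\liminf_{n\to+\infty}\Lambda_{2^{z}\delta_{n}}(\theta,u_{n})
\geq G_{d}\cdot\log2\cdot\lz(u)\sum_{z\in\z}c_{z}.
\]
It is now enough to compare with (\ref{BN:gamma}).
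\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsubsection*{Proof of Theorem~\ref{thm:constant}}

Each step law satisfies
\begin{equation}
\varphi_{k}(t)\geq(t-k)_{+}-(t-k-1)_{+}
\qquad\forall t\geq0.
\label{ineq:step}
\end{equation}
Hence the law $\psi_{m}:=\varphi_{1}+\varphi_{2}+\ldots+\varphi_{2^{m}-1}$, which belongs to $\pca_{2}$, satisfies
\[
\psi_{m}(t)\geq(t-1)_{+}-(t-2^{m})_{+}=\sum_{z=0}^{m-1}\theta_{2^{z}}(t).
\]
Since $N(\psi_{m})=\sum_{k=1}^{2^{m}-1}1/k\leq1+m\log2$, Corollary~\ref{cor:sum} gives
\[
K_{d}(\psi_{m})\geq\frac{m\log2}{1+m\log2}.
\]
The right-hand side tends to one as $m\to+\infty$, and no shape factor exceeds one.\qed

\subsubsection*{Proof of Theorem~\ref{thm:affine}}

We begin with statement~(2). By (\ref{hp:f}) and the boundedness of $f$, there is a constant $C$ such that $f(z)\leq C4^{z}$ for all $z\in\z$. If $w\in\z$ and $t\in[2^{w},2^{w+1}]$, then $\zeta(t)\leq f(w+1)\leq4Ct^{2}$. The function $\zeta$ is also continuous, bounded, nondecreasing and not identically zero, so $\zeta\in\mathcal{A}$.

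Next we claim that
\[
\zeta=\sum_{z\in\z}c_{z}\theta_{2^{z}},
\qquad\mbox{where}\quad c_{z}:=\frac{f(z+1)-f(z)}{2^{z}}\geq0.
\]
Both sides vanish at the origin. At a point $t\in[2^{w},2^{w+1}]$, the terms with $z<w$ add up to $f(w)$, because $f(z)\to0$ as $z\to-\infty$. The term with $z=w$ equals $c_{w}(t-2^{w})$, and the others are zero. This proves the claim.

By monotone convergence and (\ref{eq:scaling}) we have $N(\zeta)=\log2\cdot\sum_{z}c_{z}$, and this number is positive and finite because $\zeta\in\mathcal{A}$. Corollary~\ref{cor:sum} then gives $K_{d}(\zeta)\geq1$, and hence $K_{d}(\zeta)=1$.

For statement~(1), take $f(z)=0$ for $z\leq0$ and $f(z)=1$ for $z\geq1$. Then $\zeta=\theta$, which belongs to $\mathcal{A}_{0}$.\qed

\section{Final remarks}\label{sec:remarks}

\paragraph{Ramps with any integer ratio}

Let $n\geq2$ be an integer, and consider the law $(t-1)_{+}-(t-n)_{+}$, for which $N=\log n$. Splitting an increment into $n$ equal parts gives $E_{n\delta}(nh)\leq nE_{\delta}(h)$ in place of (\ref{ineq:triangle}). The proofs of Lemma~\ref{lemma:doubling} and Proposition~\ref{prop:liminf} then apply to this law, with the annulus $r<|h|<nr$ and the constant $\log n$. Hence its shape factor is one. When $n$ is not a power of two, it is not a rescaling of any of the laws $\zeta$ in Theorem~\ref{thm:affine}, since its corners are at $1$ and $n$.

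\paragraph{Exact shape factors of piecewise constant laws}

Every law $\varphi$ of the form (\ref{defn:pca2}) satisfies
\begin{equation}
N(\varphi)\,K_{d}(\varphi)=(a_{1}+\ldots+a_{m})\log2.
\label{eq:exact}
\end{equation}
For $\varphi=\varphi_{1}$ this is the equality $K_{d}(\varphi_{1})=\log2$ of~\cite{AGMP}. In \cite[Section~6]{AGP} a proof is outlined for the laws $\psi_{m}$, and the general case is anticipated.

To prove (\ref{eq:exact}), set $\widetilde{\varphi}:=\sum_{j=1}^{m}a_{j}\theta_{2^{j-1}}$. By (\ref{ineq:step}) we have $\varphi\geq\widetilde{\varphi}$, so Corollary~\ref{cor:sum} gives the inequality~$\geq$.

For the opposite inequality we use the vertical segmentation of~\cite{AGMP}, averaged over a shift. Given a nonzero $u\in C^{1}_{c}(\re^{d})$ and $\tau\in[0,1)$, let $u_{\delta,\tau}:=\delta\lfloor u/\delta+\tau\rfloor$. This function vanishes where $u$ does, and differs from $u$ by at most $\delta$. Thus $u_{\delta,\tau}\to u$ in $L^{1}(\re^{d})$ as $\dzp$, uniformly in $\tau$.

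If $p$ and $q$ are real numbers at distance $t$, then $|\lfloor p+\tau\rfloor-\lfloor q+\tau\rfloor|$ equals $\lfloor t\rfloor+1$ for $\tau$ in a set of measure $t-\lfloor t\rfloor$, and equals $\lfloor t\rfloor$ otherwise. Therefore
\[
\int_{0}^{1}\varphi_{k}\bigl(|\lfloor p+\tau\rfloor-\lfloor q+\tau\rfloor|\bigr)\,d\tau=(t-k)_{+}-(t-k-1)_{+},
\]
and by Tonelli's theorem $\int_{0}^{1}\ld(\varphi,u_{\delta,\tau})\,d\tau=\ld(\widetilde{\varphi},u)$. For each $\delta$ we can then choose $\tau(\delta)$ such that $\ld(\varphi,u_{\delta,\tau(\delta)})\leq\ld(\widetilde{\varphi},u)$. Letting $\dzp$, from (\ref{BN:pointwise}) and (\ref{BN:gamma}) we conclude that
\[
N(\varphi)\,K_{d}(\varphi)\leq N(\widetilde{\varphi})=(a_{1}+\ldots+a_{m})\log2.
\]

\end{document}
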